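\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Regularity of holomorphic partially hyperbolic systems]{Absolute continuity and failure of smoothness in holomorphic partially hyperbolic systems}
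\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the center foliation of every fibered holomorphic partially hyperbolic diffeomorphism is absolutely continuous, in all dimensions and without bunching, conformality or an invariant volume. So ``Fubini's nightmare'' never occurs for these systems. On the other hand, the conjecture of Xu and Zhang that center distributions of holomorphic systems are real analytic is false in every dimension $n\geq4$. The center distribution can fail to be Lipschitz, and for $n\geq 6$ this happens on simply connected manifolds. We also construct a holomorphic Anosov flow with nowhere differentiable stable and unstable distributions, and a fibered system on a complex $4$-fold with non-holomorphic center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Partially hyperbolic systems and pathological foliations}
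A diffeomorphism $f$ of a compact connected Riemannian manifold $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$, with $E^s,E^u\neq0$, and an integer $k\geq1$ such that
\[
\|Df^kv^s\|<\min\{1,\|Df^kv^c\|\},\qquad \max\{1,\|Df^kv^c\|\}<\|Df^kv^u\|
\]
for all $x$ and all unit vectors $v^*\in E^*(x)$. It is \emph{dynamically coherent} if $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations $W^{cs}$ and $W^{cu}$. It is \emph{fibered} if $E^c$ is tangent to an invariant foliation $W^c$ whose leaves are the fibers of a continuous fiber bundle.

Invariant foliations are rarely differentiable. Smooth ergodic theory relies on the following substitute.

\begin{definition}\label{def ac}
A foliation $W$ of a manifold $Y$ is \emph{absolutely continuous} if a Borel set $E\subset Y$ has zero volume exactly when $E\cap W(x)$ has zero volume in the leaf $W(x)$ for almost every $x\in Y$.
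\end{definition}

Equivalently, the conditional measures of volume on local leaves are equivalent to the leafwise volume. The foliations $W^s$ and $W^u$ of a $C^2$ system always have this property \cite{BP,PS}. The center foliation can lose it completely, even for a real analytic, volume-preserving, fibered system. In the examples of Katok \cite{Mi} and of Shub, Wilkinson and Ruelle \cite{SW,RW}, a set of full volume meets each center leaf in a finite set. Such foliations are called \emph{pathological}, and the phenomenon is known as Fubini's nightmare.

\subsection{Holomorphic rigidity and the regularity of the center}
From now on $M$ is a complex manifold, $f$ is holomorphic, and dimensions are complex. Holomorphic systems are expected to be far more rigid than smooth ones. Ghys \cite{Gh} conjectured that holomorphic Anosov diffeomorphisms are algebraic, and proved it on surfaces. Cantat \cite{Ca04} proved it on projective manifolds when $E^s$ and $E^u$ are holomorphic. Zhang proved it in codimension one \cite{Z2} and for maps bi-Lipschitz conjugate to an affine model \cite{Z1}.

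Xu and Zhang \cite{XZ} took up the partially hyperbolic case. They showed that the center foliation of a fibered system is holomorphic in dimension $3$, and that in dimension at least $5$ it can be real analytic without being holomorphic. They expected that pathological center foliations do not exist in the holomorphic category, and this led them to the following statement.

\begin{conjecture}[{\cite[Conjecture 3]{XZ}}]\label{conj}
For every holomorphic partially hyperbolic diffeomorphism, $E^c$ is real analytic.
\end{conjecture}

We prove that the expectation is correct for all fibered systems, and that the conjecture is false.

\subsection{Absolute continuity in all dimensions}

\begin{theorem}\label{thm ac}
Let $f$ be a fibered holomorphic partially hyperbolic diffeomorphism of a compact complex manifold. Then $W^c$, $W^{cs}$ and $W^{cu}$ are absolutely continuous. Moreover, $W^c$ is absolutely continuous inside every leaf of $W^{cs}$ and of $W^{cu}$.
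\end{theorem}

The three bundles may have any dimensions, and nothing is assumed about the dynamics on the center leaves. Earlier results of this kind rest on quasiconformality of $Df$ on $E^s$ and $E^u$ \cite{BX,XZ}, or on negative center exponents \cite{VY13,VY17}. In the latter setting only one of the two implications in Definition \ref{def ac} holds in general \cite{VY17}.

Theorem \ref{thm ac} rules out a holomorphic version of the Shub--Wilkinson construction.

\begin{corollary}\label{cor}
If in addition $f$ preserves a smooth volume, then the sum of the center Lyapunov exponents is zero almost everywhere.
\end{corollary}

\subsection{Non-smooth dynamically defined distributions}

\begin{theorem}\label{thm rough}
For every $n\geq4$ there is a volume-preserving holomorphic partially hyperbolic diffeomorphism of a compact complex $n$-fold whose center distribution is not Lipschitz. For $n\geq6$ the manifold can be chosen simply connected.
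\end{theorem}

The first partially hyperbolic diffeomorphisms of simply connected manifolds are due to Gogolev, Ontaneda and Rodriguez Hertz \cite{GOR}. We use their idea of a principal torus bundle over a K3 surface. Their base map is a smooth modification of a Kummer automorphism, and the main difficulty here is to find a holomorphic one.

In Theorem \ref{thm rough} the center is not integrable. Integrability does not rescue Conjecture \ref{conj}, and smoothness fails even for \emph{holomorphic Anosov flows} in the sense of \cite{Gh}. These are locally free holomorphic $\C^*$-actions whose elements of modulus larger than one are partially hyperbolic, with center tangent to the orbits.

\begin{theorem}\label{thm flow}
There is a holomorphic Anosov flow on a compact complex manifold whose stable and unstable distributions are nowhere differentiable. There is also a dynamically coherent holomorphic partially hyperbolic diffeomorphism whose center distribution is nowhere differentiable.
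\end{theorem}

Our last example answers \cite[Problem 1.6]{XZ}. It shows that the rigidity theorem of Xu and Zhang is sharp in the dimension.

\begin{theorem}\label{thm four}
There is a fibered holomorphic partially hyperbolic diffeomorphism of a compact complex $4$-fold whose center distribution is holomorphic on no non-empty open set.
\end{theorem}

\subsection{Sketch of the proofs and plan of the article}
Section \ref{sec pre} collects standard facts. Sections \ref{sec sections}--\ref{sec ac} prove Theorem \ref{thm ac}, and the remaining sections contain the examples.

\medskip\noindent\textbf{Deformations of center leaves and the mean value inequality.}
Consider a thin dynamical tube of center leaves inside a center-unstable leaf. Its unstable slices have volume comparable to the inverse unstable Jacobian of $f^n$. The foliation is pathological when this function concentrates on a small part of the leaf. Holomorphic sections cannot concentrate, so we compare the function with the squared norm of a holomorphic section of the determinant of the normal bundle. To find such sections, we use that the deformations of a compact leaf form a finite-dimensional complex space. The center leaves may form a fractal subset of this space, but they fill an open set of the center-unstable leaf, and this is enough to apply Sard's theorem.

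\medskip\noindent\textbf{Deformations of Kummer surfaces and rough invariant connections.}
Let $G$ be an automorphism of a K3 surface acting on a rank two lattice of line bundles with eigenvalues $\lambda^{\pm1}$. It lifts to the corresponding torus bundle, and the lift is partially hyperbolic if $\|DG^n\|$ grows at a rate smaller than $\lambda$. For a Kummer automorphism the rate is exactly $\lambda$, because of the saddles on the exceptional curves. In Section \ref{sec k3} we smooth the sixteen nodes in a direction that lowers all these multipliers at once, and show that this lowers the rate on the whole surface. In Section \ref{sec rough} the same saddles prevent the center from being Lipschitz.

\medskip
Section \ref{sec ex} proves Theorems \ref{thm flow} and \ref{thm four}. Two computations are deferred to the Appendix.

\subsection{Further problems}
Our results do not decide Ghys' conjecture, nor Conjecture \ref{conj} in dimension $3$. They also suggest two questions.

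\begin{problem}
Does Conjecture \ref{conj} hold for fibered systems?
\end{problem}

\begin{problem}
Does Theorem \ref{thm ac} hold for all dynamically coherent holomorphic systems?
\end{problem}

\section{Preliminaries}\label{sec pre}
In Sections \ref{sec pre}--\ref{sec ac}, $f$ is as in Theorem \ref{thm ac}. We fix a Hermitian metric. After passing to an iterate, $Df$ expands $E^u$ and contracts $E^s$. We write $L(x)$ for the center leaf of $x$ and $W^u_r(x)$ for the ball of radius $r$ in $W^u(x)$. The notation $a\approx b$ means that $a/b$ is bounded above and below by positive constants, and $\asymp$ denotes equivalence of measures.

\subsection{Topological facts about fibered systems}

\begin{proposition}[{\cite[Theorem 1]{BB}, \cite[Lemma 3.5]{AVW}}]\label{prop top}
A fibered partially hyperbolic diffeomorphism is dynamically coherent and has global holonomies. That is, inside a leaf of $W^{cu}$ every unstable leaf meets every center leaf in exactly one point, and this defines homeomorphisms between center leaves. The same holds for stable leaves inside a leaf of $W^{cs}$.
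\end{proposition}

These holonomies vary continuously. Hence there is $r_0>0$ such that, if $y\in W^u_{r_0}(x)$, the holonomy from $L(x)$ to $L(y)$ moves every point by an unstable distance less than $1$.

The invariant bundles are characterized by growth rates, so they are complex subbundles. Thus all the leaves are complex manifolds. In local coordinates the plaques are graphs of holomorphic maps. These depend continuously on the point, and by Cauchy's estimates so do all their derivatives.

\subsection{Absolute continuity of the strong foliations}\label{sec strong}
The holonomies of $W^u$ between smooth transversals preserve null sets, and their Jacobians are locally bounded above and below \cite{BP,PS}. The same proof applies inside the leaves of $W^{cu}$, since these are uniformly smooth. So $W^u$ is absolutely continuous in $M$, and for a center leaf $L$ in a center-unstable leaf $Y$,
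\begin{equation}\label{eq fubini}
\vol_Y\asymp\int_L\vol_{W^u(z)}\,d\vol_L(z).
\end{equation}
The corresponding statements hold for $W^s$. Put
\[
J_n(x)=\bigl|\det\nolimits_\C Df^n|_{E^u(x)}\bigr|^{-2},
\]
the inverse of the real unstable Jacobian. We shall use bounded distortion: for fixed $R$, we have $J_n(y)\approx J_n(x)$ whenever $n\geq0$ and $f^ny\in W^u_R(f^nx)$.

\subsection{Dynamical balls and recurrence}
We recall the covering and differentiation theorems for doubling measures.

\begin{lemma}[{\cite[Chapter I, \S3]{St}}]\label{lem vitali}
Let $\nu$ be a Radon measure on a manifold $T$. For each $w\in T$, let $B_n(w)$, $n\geq0$, be a decreasing basis of relatively compact open neighborhoods of $w$. Assume that for some $k$ and $C$:
\begin{itemize}
\item if $n'\geq n\geq k$ and $B_{n'}(w')$ meets $B_n(w)$, then $B_{n'}(w')\subset B_{n-k}(w)$;
\item $0<\nu(B_n(w))\leq C\nu(B_{n+1}(w))$.
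\end{itemize}
Then every family of sets $B_n(w)$ with $n\geq k$ has a countable disjoint subfamily $B_{n_i}(w_i)$ such that the sets $B_{n_i-k}(w_i)$ cover its union. Moreover, the averages of a locally integrable function over $B_n(w)$ converge to its value at $\nu$-almost every $w$.
\end{lemma}

\begin{lemma}\label{lem rec}
Let $K$ be a compact invariant union of unstable leaves. Let $U\subset K$ be relatively open and meet every unstable leaf of $K$. Then, on every unstable leaf of $K$, the forward orbit of almost every point visits $U$ infinitely often.
\end{lemma}

\begin{proof}
By compactness there are $R,r>0$ such that every ball $W^u_R(x)$, $x\in K$, contains an unstable ball of radius $r$ lying in $U$. On a fixed leaf, the volume and the sets $B_n(x)=f^{-n}W^u_R(f^nx)$ satisfy the hypotheses of Lemma \ref{lem vitali}, by expansion and bounded distortion. Also by bounded distortion, $f^{-n}U$ fills a definite proportion of $B_n(x)$. So, for each $n_0$, the set of points that avoid $U$ after time $n_0$ has no density point, and is null.
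\end{proof}

\subsection{The space of compact cycles}\label{sec barlet}
The compact analytic cycles of a given dimension in a complex manifold $Y$ form a reduced complex space, locally of finite dimension \cite{Ba}. We only use it near a compact complex submanifold $L$, counted with multiplicity one. Cover $L$ by finitely many polydiscs in which it is a graph. Nearby cycles have degree one in each polydisc. So they are also submanifolds, given by graphs of holomorphic maps that depend holomorphically on the cycle. The topology is that of locally uniform convergence of these graphs.

\section{Holomorphic sections along center leaves}\label{sec sections}
Consider the line bundle $\mathcal L=\det(E^{cu}/E^c)$, with the norm coming from $\det E^u$. Its restriction to a center leaf is holomorphic, since it is the determinant of the normal bundle of that leaf in its center-unstable leaf. Let
\[
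H(x)=H^0(L(x),\mathcal L),\qquad b(x)=\max\bigl\{|\sigma(x)|^2:\sigma\in H(x),\ \|\sigma\|_{L^2}\leq1\bigr\}.
\]
The space $H(x)$ has finite dimension. The derivative of $f^n$ induces an isomorphism $(f^n)^*\colon H(f^nx)\to H(x)$, and
\begin{equation}\label{eq pull}
|(f^n)^*\sigma|^2=J_n\cdot|\sigma|^2\circ f^n .
\end{equation}

\begin{lemma}\label{lem montel}
There is $C>0$ such that
\begin{equation}\label{eq mean}
\sup_{L(x)}|\sigma|^2\leq C\int_{L(x)}|\sigma|^2\qquad\text{for all }x\in M,\ \sigma\in H(x).
\end{equation}
The function $\dim H$ is upper semicontinuous, and the restriction of $b$ to each level set of $\dim H$ is continuous.
\end{lemma}

\begin{proof}
The description of plaques as graphs gives continuous local frames of $\mathcal L$ that are holomorphic along center plaques. So \eqref{eq mean} follows from the mean value inequality and the compactness of $M$.

Let $x_j\to x$. Since $W^c$ is a fibration, $L(x_j)$ converges smoothly to $L(x)$. By \eqref{eq mean} and Montel's theorem, orthonormal families in $H(x_j)$ converge uniformly, along a subsequence, to an orthonormal family in $H(x)$. This gives semicontinuity. If $\dim H(x_j)=\dim H(x)$, then orthonormal bases converge to an orthonormal basis. Since $b=\sum_i|\sigma_i|^2$ for any orthonormal basis $(\sigma_i)$, we get $b(x_j)\to b(x)$.
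\end{proof}

We cannot obtain elements of $H(x)$ by differentiating the center foliation. The next proposition replaces that step.

\begin{proposition}\label{prop sard}
On every unstable leaf, $b>0$ almost everywhere.
\end{proposition}

\begin{proof}
Fix $x$, and let $Y=W^{cu}(x)$ with its leaf topology. Let $\mathcal U$ be a small neighborhood of $L(x)$ in the cycle space of $Y$. By Section \ref{sec barlet}, each cycle $Z\in\mathcal U$ meets a small fixed unstable ball $W$ around $x$ transversally in one point $e(Z)$, and $e\colon\mathcal U\to W$ is holomorphic. For all $w\in W$ close to $x$, we have $L(w)\in\mathcal U$ and $e(L(w))=w$.

Taking successive singular loci, write $\mathcal U$ as a finite union of complex manifolds $\mathcal U_i$. By Sard's theorem, almost every $w$ near $x$ is a regular value of all the maps $e|_{\mathcal U_i}$. Fix such a $w$, and choose $i$ with $L(w)\in\mathcal U_i$. Then
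\[
De\colon T_{L(w)}\mathcal U_i\longrightarrow E^u(w)
\]
is surjective. Differentiating the holomorphic family $\mathcal U_i$ along a vector $v$ gives a holomorphic section of the normal bundle of $L(w)$ in $Y$. Its value at $w$ is the class of $De(v)$. Choose vectors whose images form a basis of $E^u(w)$. The exterior product of the corresponding sections is an element of $H(w)$ that does not vanish at $w$.
\end{proof}

Call a non-empty compact invariant union of center-unstable leaves a \emph{$cu$-set}. By Zorn's lemma, every $cu$-set contains a minimal one.

\begin{proposition}\label{prop good}
Let $K$ be a minimal $cu$-set. There is $c>0$ with the following property. For almost every point $x$ of every unstable leaf in $K$, there are infinitely many $n\geq0$ and sections $\sigma_n\in H(x)$ with
\begin{equation}\label{eq good}
|\sigma_n|^2\leq J_n\ \text{ on }L(x),\qquad |\sigma_n(x)|^2\geq c\,J_n(x).
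\end{equation}
\end{proposition}

We call such an $n$ a \emph{good time} for $x$.

\begin{proof}
Let $K_0\subset K$ be the set where $\dim H$ attains its minimum over $K$. It is invariant, relatively open and a union of center leaves, and $b$ is continuous on it. The points of $K$ whose center-unstable leaf misses $K_0$ form a compact invariant proper subset of $K$. By minimality this subset is empty. By Proposition \ref{prop top}, every unstable leaf of $K$ then meets $K_0$. By Proposition \ref{prop sard}, it meets $K_0\cap\{b>0\}$.

The sets $U_\varepsilon=K_0\cap\{b>\varepsilon\}$ are open in $K$, and so are their saturations by unstable leaves. By compactness, a single $U_\varepsilon$ with $\varepsilon>0$ meets all unstable leaves of $K$. Apply Lemma \ref{lem rec} to it. When $f^nx\in U_\varepsilon$, inequality \eqref{eq mean} gives $\sigma\in H(f^nx)$ with $|\sigma|\leq1$ and $|\sigma(f^nx)|^2\geq\varepsilon/C$. By \eqref{eq pull}, we can take $\sigma_n=(f^n)^*\sigma$.
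\end{proof}

\section{The minimal case: the center foliation is absolutely continuous}\label{sec min}

\begin{proposition}\label{prop min}
Let $Y$ be a center-unstable leaf contained in a minimal $cu$-set. Then $W^c$ is absolutely continuous in $Y$.
\end{proposition}

Fix a center leaf $L\subset Y$, write $dz$ for its volume, and let $T$ be the space of center leaves in $Y$. We identify $Y$ with $T\times L$, so that $(w,z)$ is the point where the center leaf $w$ meets $W^u(z)$. The volume of $W^u(z)=T\times\{z\}$ defines a measure $m_z$ on $T$. Put
\[
m=\int_L(m_z\times\delta_z)\,dz,\qquad \nu=\int_Lm_z\,dz.
\]
By \eqref{eq fubini}, $m\asymp\vol_Y$. Fix a relatively compact open set $T_0\subset T$. Constants below may depend on $T_0$. For $w\in T_0$, the volume of the leaf $\{w\}\times L$ is comparable to $dz$, by Section \ref{sec strong}. So it suffices to prove that
\begin{equation}\label{eq goal}
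m\asymp\nu\times dz\quad\text{on }T_0\times L.
\end{equation}

For two center leaves $w,w'$ in the same center-unstable leaf, let $d(w,w')$ be the largest unstable distance between a point of $w$ and its holonomy image in $w'$. This is a metric, and $f$ expands it by a definite factor. Let
\[
B_n(w)=\{w'\in T: d(f^nw,f^nw')<1\}.
\]
The set $f^n(B_n(w)\times\{z\})$ lies between the unstable balls of radii $r_0$ and $1$ around $f^n(w,z)$. Bounded distortion gives
\begin{equation}\label{eq balls}
m_z(B_n(w))\approx J_n(w,z),\qquad \nu(B_n(w))\approx\int_LJ_n(w,z)\,dz.
\end{equation}
The first hypothesis of Lemma \ref{lem vitali} follows from the triangle inequality, once $f^k$ expands $d$ by a factor $3$. The second holds for $\nu$ and for every $m_z$, with uniform constants, because $J_{n+1}\approx J_n$.

\begin{lemma}\label{lem upper}
There is $C>0$ such that $m_z\leq C\nu$ on $T_0$ for every $z\in L$.
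\end{lemma}

\begin{proof}
Let $n$ be a good time for $(w,z)$, where $w\in T_0$. By \eqref{eq good} and \eqref{eq mean},
\[
J_n(w,z)\leq c^{-1}|\sigma_n(w,z)|^2\leq C_1\int_L|\sigma_n(w,z')|^2dz'\leq C_1\int_LJ_n(w,z')\,dz'.
\]
Thus $m_z(B_n(w))\leq C_2\,\nu(B_n(w))$ by \eqref{eq balls}.

Let $O\subset T_0$ be open. By Proposition \ref{prop good}, $m_z$-almost every $w\in O$ has a good time $n\geq k$ with $B_n(w)\subset O$. Extract a disjoint subfamily of these sets as in Lemma \ref{lem vitali}. Then
\[
m_z(O)\leq\sum_im_z(B_{n_i-k}(w_i))\leq C_3\sum_im_z(B_{n_i}(w_i))\leq C_2C_3\,\nu(O).
\]
The lemma follows by outer regularity.
\end{proof}

Consequently $m=\rho\cdot(\nu\times dz)$ on $T_0\times L$, for a bounded function $\rho\geq0$. We have $m_z=\rho(\cdot,z)\nu$ for almost every $z$, and $\int_L\rho(w,z)\,dz=1$ for $\nu$-almost every $w$.

\begin{lemma}\label{lem lower}
The function $\rho$ is positive $(\nu\times dz)$-almost everywhere.
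\end{lemma}

\begin{proof}
Put $\rho_n(w,z)=m_z(B_n(w))/\nu(B_n(w))$. By Lemma \ref{lem vitali} and Fubini's theorem, $\rho_n\to\rho$ almost everywhere for $\nu\times dz$. Also, $m$-almost every point has infinitely many good times. So $\nu$-almost every $w\in T_0$ has two properties:
\begin{itemize}
\item $\rho_n(w,z)\to\rho(w,z)$ for almost every $z$;
\item for some $z_0$, the point $x=(w,z_0)$ has infinitely many good times and $\rho_n(x)\to\rho(x)>0$.
\end{itemize}
Fix such $w$ and $z_0$. For each good time $n$ of $x$, let $\tau_n=\nu(B_n(w))^{-1/2}\sigma_n$. By \eqref{eq good} and \eqref{eq balls},
\[
|\tau_n(w,z)|^2\leq C\rho_n(w,z)\ \text{ for all }z,\qquad |\tau_n(x)|^2\geq C^{-1}\rho_n(x).
\]
Since $\int_L\rho_n(w,z)\,dz=1$, the sequence $\tau_n$ is bounded in the finite-dimensional space $H(x)$. Let $\tau$ be a limit point. Then $\tau(x)\neq0$, and $|\tau(w,z)|^2\leq C\rho(w,z)$ for almost every $z$. A non-zero holomorphic section on a connected manifold vanishes only on a null set. Hence $\rho(w,z)>0$ for almost every $z$.
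\end{proof}

The two lemmas give \eqref{eq goal}, and Proposition \ref{prop min} is proved.

\section{Proof of Theorem \ref{thm ac}}\label{sec ac}

\begin{lemma}\label{lem every}
The foliation $W^c$ is absolutely continuous in every leaf of $W^{cu}$ and of $W^{cs}$.
\end{lemma}

\begin{proof}
Let $B$ be the union of all stable leaves that meet a minimal $cu$-set. It is invariant and open. By Proposition \ref{prop top}, it is a union of center leaves. Suppose that an unstable leaf misses $B$. Then so does its center-unstable leaf. The points whose center-unstable leaf misses $B$ then form a $cu$-set, which contains a minimal one. This is absurd, because minimal $cu$-sets lie in $B$. So $B$ meets every unstable leaf. By Lemma \ref{lem rec} with $K=M$, it has full volume in every unstable leaf. By \eqref{eq fubini}, it has full volume in every center-unstable leaf $Y$.

Let $L'\subset Y\cap B$ be a center leaf. It lies in the center-stable leaf of a center leaf $L$ contained in a minimal $cu$-set. For large $n$, the leaves $f^nL'$ and $f^nL$ are uniformly close along $W^s$. Pull back by $f^n$ the local stable holonomy between their center-unstable leaves. We obtain a homeomorphism $h$ from a $W^c$-saturated neighborhood of $L'$ in $Y$ onto such a neighborhood of $L$ in $W^{cu}(L)$, and $h$ maps center leaves onto center leaves.

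By Section \ref{sec strong}, $h$ and $h^{-1}$ preserve null sets, and so do their restrictions to each center leaf. Thus Proposition \ref{prop min} shows that $W^c$ is absolutely continuous in this neighborhood of $L'$. Countably many such neighborhoods cover $Y\cap B$, and $Y\setminus B$ is a null union of center leaves. This proves the statement for $W^{cu}$. For $W^{cs}$, replace $f$ by $f^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ac}]
For a Borel set $Z\subset M$ and $*\in\{s,c,cs\}$, let $Z^*$ be the union of the leaves of $W^*$ that meet $Z$ in positive leafwise volume. This is a Borel set, and absolute continuity of $W^*$ means that $Z$ is null exactly when $Z^*$ is null.

We use two consequences of Section \ref{sec strong}. First, a Borel union of stable leaves is null in $M$ if and only if it is null in every center-unstable leaf. Second, $(Z^s)^c=Z^{cs}$, by the stable version of \eqref{eq fubini}. Together with Lemma \ref{lem every}, these give
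\begin{align*}
Z\text{ is null}&\iff Z^s\text{ is null}\iff Z^s\text{ is null in every leaf of }W^{cu}\\
&\iff Z^{cs}\text{ is null in every leaf of }W^{cu}\iff Z^{cs}\text{ is null}.
\end{align*}
So $W^{cs}$ is absolutely continuous, and by symmetry so is $W^{cu}$.

Finally, Lemma \ref{lem every} for center-stable leaves says that $(Z^c)^{cs}=Z^{cs}$. Applying the equivalence above to both $Z$ and $Z^c$, we see that $Z$ is null if and only if $Z^c$ is null.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The conditional probabilities of the invariant volume on center leaves have a density $\rho$ with $0<\rho<\infty$ almost everywhere. They are permuted by $f$, so the center Jacobian of $f^n$ equals $\rho/\rho\circ f^n$ almost everywhere. By Poincar\'e recurrence its exponential growth rate is zero.
\end{proof}

\section{A K3 automorphism with slow derivative growth}\label{sec k3}
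Let $\phi=(1+\sqrt5)/2$ and $\lambda=\phi^{12}$. This section proves the following.

\begin{proposition}\label{prop k3}
There are a K3 surface $S$ and an automorphism $G$ of $S$ such that:
\begin{enumerate}[\rm(1)]
\item $G^*$ preserves a primitive rank two sublattice $\Lambda\subset H^2(S,\Z)$ of divisor classes, which contains an ample class, and acts on it with eigenvalues $\lambda^{\pm1}$;
\item $G$ has a saddle fixed point whose unstable multiplier $\kappa$ satisfies $|\kappa|^2>\lambda$;
\item there are $C>0$ and $\lambda_0<\lambda$ with $\|DG^{n}\|\leq C\lambda_0^{|n|}$ on $S$ for all $n\in\Z$.
\end{enumerate}
\end{proposition}

\subsection{A symmetric smoothing of a Kummer surface}
We use surfaces of degree $(2,2,2)$ and their three involutions, a classical source of K3 automorphisms \cite{We,Ca01}. Fix $m=k^2\in(0,1)$, to be chosen small later. Put
\[
D(y,z)=1-my^2-mz^2+my^2z^2,\qquad N(y,z)=y^2+z^2-1-my^2z^2.
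\]
For small $t\in\C$, let $S_t\subset(\PP^1)^3$ be the surface
\begin{equation}\label{eq surface}
D(y,z)\,x^2-2(1-m+t)\,xyz+N(y,z)=0.
\end{equation}
This equation is symmetric in $x,y,z$. As forms of bidegree $(2,2)$, the polynomials $D$, $yz$ and $N$ have no common zero on $(\PP^1)^2$. So $S_t$ is a finite double cover of the $(y,z)$-plane $(\PP^1)^2$. Writing $x'$ for the second root of \eqref{eq surface}, we get an automorphism
\[
g(x,y,z)=(y,z,x')
\]
of $S_t$, holomorphic on the total space of the family. Let $G=g^6$.

Let $\Sigma$ be the group of order $16$ generated by $(x,y,z)\mapsto(-x,-y,z)$, by $(x,y,z)\mapsto(\frac1{kx},\frac1{ky},z)$, and by their conjugates under permutations of the coordinates. It preserves each $S_t$. It acts coordinate by coordinate, so it commutes with the three covering involutions. Their product is $g^3$, so $\Sigma$ commutes with $G$.

Let $\cd=\cn/\dn$ be the Jacobi function of modulus $k$. It is an even function of degree two on an elliptic curve $E$, with branch values $\pm1,\pm1/k$. The next lemma is verified in the Appendix.

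\begin{lemma}\label{lem add}
For $t=0$, $y=\cd a$ and $z=\cd b$, the roots of \eqref{eq surface} are $\cd(a+b)$ and $\cd(a-b)$.
\end{lemma}

Thus the equation of $S_0$ is reduced, and $S_0$ is the image of
\[
\Phi\colon E^2\to(\PP^1)^3,\qquad \Phi(a,b)=(\cd a,\cd b,\cd(a+b)).
\]
Knowing $a$, $b$ and $a+b$ up to sign determines $(a,b)$ up to sign. So $\Phi$ is injective on $E^2/\pm1$. Outside the sixteen $2$-torsion points of $E^2$, at most one of $a,b,a+b$ is a critical point of $\cd$, so $\Phi$ is an immersion there. Hence $S_0$ is smooth outside sixteen points, which form the $\Sigma$-orbit of $o=(1,1,1)$. By Lemma \ref{lem add},
\begin{equation}\label{eq fib}
g\circ\Phi(a,b)=\Phi(b,a+b).
\end{equation}

Near $o$, equation \eqref{eq surface} defines $t$ as a function of $(x,y,z)$. In coordinates $(\xi,\eta,\zeta)=(x,y,z)-o$, its leading term is the non-degenerate quadratic form
\[
\tfrac12(\xi^2+\eta^2+\zeta^2)-\xi\eta-\eta\zeta-\zeta\xi.
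\]
So $S_t$ is smooth for small $t\neq0$, and it is a K3 surface. The maps $g$ on the various $S_t$ combine near $o$ into the germ
\begin{equation}\label{eq germ}
g(x,y,z)=\bigl(y,z,R(y,z)/x\bigr),\qquad R=N/D.
\end{equation}
At $(1,1)$ we have $R=1$ and $\partial_yR=\partial_zR=2$. So $Dg(o)$ has characteristic polynomial $(X+1)(X^2-3X+1)$, with roots $\phi^{2},\phi^{-2},-1$. Since $g$ preserves $t$, there are affine coordinates $(u,v,w)$ centered at $o$ in which
\begin{equation}\label{eq model}
t=uv+w^2+O(3),\qquad G=G_0+O(2),\qquad G_0(u,v,w)=(\lambda u,\lambda^{-1}v,w).
\end{equation}

\subsection{Lowering the multipliers}
If $\alpha\beta=R(\alpha,\beta)$, then $g$ exchanges $(\alpha,\beta,\alpha)$ and $(\beta,\alpha,\beta)$. Near $o$ these points form a smooth curve, parametrized by $s=\alpha-\beta$ and tangent to the $w$-axis. For small $t\neq0$ this curve meets $S_t$ in two points $p_t^\pm$, exchanged by $g$. In the coordinates \eqref{eq model}, $t^{-1/2}p_t^\pm\to(0,0,\pm1)$ as $t\to0$.

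\begin{lemma}\label{lem mult}
Along this curve, the eigenvalues of $Dg^2$ are $1$, $\mu(s)$ and $\mu(s)^{-1}$, where $\mu$ is holomorphic and $\mu(0)=\phi^4$. If $m$ is small, then $\mu$ is not constant.
\end{lemma}

The computation is in the Appendix. We fix such an $m$. The points $p_t^\pm$ are saddles of $G|_{S_t}$ with the same unstable multiplier $\kappa_t=\mu(s)^3$, and $\kappa_t\to\lambda$ as $t\to0$. Call $t\neq0$ \emph{admissible} if $|\kappa_t|<\lambda$. By the open mapping theorem, there are arbitrarily small admissible parameters.

\subsection{The global estimate}
Choose a $\Sigma$-invariant Hermitian metric $|\cdot|$ on $(\PP^1)^3$ that is Euclidean in the coordinates $(u,v,w)$ near $o$. Choose a continuous $\Sigma$-invariant function $r$ that is positive outside $\Sigma\cdot o$ and equals $|(u,v,w)|$ near $o$. In this subsection, derivatives are restricted to the tangent planes of the surfaces, and measured in the metric
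\[
\|\cdot\|=r^{-1/2}|\cdot|.
\]
Near $o$, a dilation of the coordinates multiplies this metric by a constant, so it does not change the norms of derivatives. We use the same formula for the metric on the quadrics $Q_c=\{uv+w^2=c\}\subset\C^3$.

\begin{lemma}\label{lem outer}
There are $\ell\geq1$ and $R_0>0$ such that, for all small $t\neq0$,
\[
\|D_xG^\ell\|\leq\tfrac12\lambda^\ell\qquad\text{whenever }x\in S_t\text{ and }r(x)\geq R_0|t|^{1/2}.
\]
\end{lemma}

\begin{proof}
Near the origin, $\Phi(a,b)-o$ is a non-zero multiple of $(a^2,b^2,(a+b)^2)$ up to terms of order four. So on the smooth part of $S_0$ our metric is comparable to the flat metric of $E^2/\pm1$. By \eqref{eq fib}, $\|DG^n\|\leq C\phi^{6n}=C\lambda^{n/2}$ there. The same bound holds for $G_0$ on the smooth part of the cone $Q_0=\C^2/\pm1$. Choose $\ell$ with $C\lambda^{\ell/2}<\frac12\lambda^\ell$.

If the lemma fails, the inequality fails at points $x_j\in S_{t_j}$ with $t_j\to0$ and $t_j/r(x_j)^2\to0$. We may assume that $x_j$ converges. By continuity the limit is not a smooth point of $S_0$, so by symmetry we may assume that it is $o$. Dilate the coordinates by $1/r(x_j)$. By \eqref{eq model}, the maps converge to $G_0$, and the surfaces converge smoothly to $Q_0$ away from the origin. The points $x_j$ accumulate at a point of $Q_0$ of norm one. This contradicts the choice of $\ell$.
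\end{proof}

\begin{lemma}\label{lem inner}
If $t$ is admissible and small enough, then for every $x\in S_t$ there is $n\geq1$ with $\|D_xG^n\|<\lambda^n$.
\end{lemma}

\begin{proof}
Suppose instead that there are admissible $t_j\to0$ and points $x_j\in S_{t_j}$ with
\begin{equation}\label{eq bad}
\|D_{x_j}G^n\|\geq\lambda^n\qquad\text{for all }n\geq1.
\end{equation}
By Lemma \ref{lem outer}, $r(x_j)<R_0|t_j|^{1/2}$, and we may assume that $x_j\to o$. From now on we dilate the coordinates by $t_j^{-1/2}$. The surfaces then converge to the smooth quadric $Q_1$, and the maps converge to $G_0$, smoothly on compact sets. Along a subsequence, $x_j\to x\in Q_1$.

We claim that, along a further subsequence, there are times $n_j\geq0$ with
\begin{equation}\label{eq exit}
\|D_{x_j}G^{n_j}\|\leq C\lambda^{n_j},\qquad G^{n_j}x_j\to y\in Q_1,\qquad u(y)\neq0,
\end{equation}
where $C$ does not depend on $j$. If $u(x)\neq0$, take $n_j=0$. Otherwise $G_0^nx$ converges to one of the points $(0,0,\pm1)$. Let $V_j$ be the sheet of the dilated surface near that point over the bidisc $\{|u|,|v|<1/2\}$. The orbit of $x_j$ enters $V_j$ after a bounded time.

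In the coordinates $(u,v)$ on $V_j$, the map $G$ is $C^2$-close to $\mathrm{diag}(\lambda,\lambda^{-1})$, and it has a fixed point with unstable multiplier $\kappa_{t_j}$. If an orbit segment of length $n$ stays in $V_j$, its $i$-th point lies within $C2^{-\min\{i,n-i\}}$ of that fixed point. In a basis of eigenvectors at the fixed point, the derivative along the segment therefore has norm at most
\[
\prod_{i=0}^{n-1}\bigl(|\kappa_{t_j}|+C2^{-\min\{i,n-i\}}\bigr)\leq C'|\kappa_{t_j}|^n,
\]
with constants independent of $j$. Since $|\kappa_{t_j}|<\lambda$, \eqref{eq bad} forces the orbit of $x_j$ to leave $V_j$. Let $n_j$ be the exit time. The first assertion of \eqref{eq exit} follows from the bound above. The exit points are bounded and satisfy $|u|\geq1/2$, which gives the other two.

Since $u(y)\neq0$, there is $n_0$ with $r(G_0^ny)>R_0$ for all $n\geq n_0$. Fix $q\geq1$. For large $j$, Lemma \ref{lem outer} applies at the $q$ points $G^{n_j+n_0+i\ell}x_j$, $0\leq i<q$. With $n=n_j+n_0+q\ell$, we obtain
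\[
\|D_{x_j}G^{n}\|\leq C''2^{-q}\lambda^{n},
\]
where $C''$ depends on neither $j$ nor $q$. For large $q$ this contradicts \eqref{eq bad}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop k3}]
Let $S=S_t$, with $t$ admissible and small. Property (2) holds because $\kappa_t$ is close to $\lambda$.

By Lemma \ref{lem inner} and compactness, there are $\lambda_0<\lambda$ and $n_1$ such that every $x$ has a time $1\leq n\leq n_1$ with $\|D_xG^n\|\leq\lambda_0^n$. Concatenating such segments gives (3) for $n\geq0$. The map $G$ preserves the canonical volume of $S$, so $|\det DG^n|\approx1$. Since $\|A^{-1}\|=\|A\|/|\det A|$ for $2\times2$ matrices, (3) also holds for $n\leq0$.

For (1), let $h_1,h_2,h_3$ be the classes of the fibers of the three coordinates. A curve $\{x=\mathrm{const}\}$ projects to a curve of bidegree $(2,2)$ in the $(y,z)$-plane. So $h_1$ and its image under the covering involution add up to $2h_2+2h_3$. Therefore
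\[
g^*h_1=h_2,\qquad g^*h_2=h_3,\qquad g^*h_3=-h_1+2h_2+2h_3.
\]
The classes $e_1=h_1+h_2$ and $e_2=h_2+h_3$ satisfy $g^*e_1=e_2$ and $g^*e_2=3e_2-e_1$. Thus $g^*$ has eigenvalues $\phi^{\pm2}$ on their span. Their sum is ample. Take $\Lambda=(\mathbb Qe_1+\mathbb Qe_2)\cap H^2(S,\Z)$.
\end{proof}

\section{Proof of Theorem \ref{thm rough}}\label{sec rough}

\subsection{Principal torus bundles}
Take $S$, $G$ and $\Lambda$ from Proposition \ref{prop k3}. Let $L_1,L_2$ be holomorphic line bundles whose classes form a basis of $\Lambda$. Line bundles on a K3 surface are determined by their classes. So
\[
G^*L_i\cong L_1^{a_{i1}}\otimes L_2^{a_{i2}}
\]
for a matrix $A=(a_{ij})\in\SL_2(\Z)$ with eigenvalues $\lambda^{\pm1}$. Let $P\to S$ be the principal $(\C^*)^2$-bundle of pairs $(l_1,l_2)$ of non-zero vectors in $L_1$ and $L_2$. The formula
\[
\widetilde G(l_1,l_2)=(l_1^{a_{11}}\otimes l_2^{a_{12}},\ l_1^{a_{21}}\otimes l_2^{a_{22}})
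\]
defines a holomorphic automorphism of $P$ covering $G$. It satisfies $\widetilde G(p\cdot\exp\zeta)=\widetilde G(p)\cdot\exp(A\zeta)$ for $\zeta\in\C^2$. Put
\[
X_4=P/\exp(\Z^2),\qquad X_6=(P\times P)/\{(\exp\zeta,\exp i\zeta):\zeta\in\C^2\}.
\]
The second quotient follows the construction of Calabi--Eckmann manifolds. The subgroup used there is closed, isomorphic to $\C^2$, and complementary to $(S^1)^4$ in $(\C^*)^4$.

Thus $X_4$ and $X_6$ are compact complex manifolds of dimensions $4$ and $6$. They are principal bundles over $S$ and $S\times S$, with a complex $2$-torus as fiber. For $X_6$ we identify the Lie algebra of the fiber with $\C^2$ through $(\zeta_1,\zeta_2)\mapsto\zeta_1+i\zeta_2$. In each case $\widetilde G$ induces an automorphism $f$, which acts on vertical vectors by $A$. The canonical bundles are trivial, so $f$ preserves a smooth volume.

Since $\Lambda$ is primitive, the boundary map $\pi_2(S)=H_2(S,\Z)\to\pi_1((\C^*)^2)$ is onto. Hence $P$ is simply connected. So is $X_6$, which is homotopy equivalent to $P\times P$.

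\subsection{The center distribution}
Let $p\colon X\to Z$ be either bundle, and write $G$ also for $G\times G$. Choose a smooth connection form $\theta_0$, that is, a torus-invariant $\C^2$-valued $1$-form equal to the identity on vertical vectors. Then
\[
d\theta_0=p^*\Theta,\qquad A^{-1}f^*\theta_0-\theta_0=p^*\alpha
\]
for smooth forms $\Theta$ and $\alpha$ on $Z$. Split $\alpha=\alpha^s+\alpha^u$ along the eigenlines of $A$. By Proposition \ref{prop k3}(3), the series
\[
\beta=\sum_{j\geq0}\lambda^{-j}(G^j)^*\alpha^u-\sum_{j\geq1}\lambda^{-j}(G^{-j})^*\alpha^s
\]
converges uniformly. We have
\begin{equation}\label{eq conn}
A^{-1}G^*\beta-\beta=-\alpha,\qquad A^{-1}G^*\Theta-\Theta=d\alpha.
\end{equation}
So $\theta=\theta_0+p^*\beta$ satisfies $f^*\theta=A\theta$, and $E^c=\ker\theta$ is a continuous invariant complement of the vertical bundle. The map $Dp$ conjugates $Df|_{E^c}$ to $DG$. By Proposition \ref{prop k3}(3) again, $f$ is partially hyperbolic with center $E^c$. The bundles $E^s$ and $E^u$ are given by the eigenlines of $A$.

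\begin{proposition}\label{prop lip}
The distribution $E^c$ is not Lipschitz.
\end{proposition}

\begin{proof}
Suppose that it is. Then $\theta$, which is the projection to the vertical along $E^c$, is Lipschitz, and so is $\beta$. If $Z=S\times S$, restrict all forms to the product of $S$ with the saddle point. In both cases we now work on $S$, equations \eqref{eq conn} hold, and the classes of the two components of $\Theta$ span $\Lambda\otimes\C$.

Let $\psi\colon\C\to S$ be the holomorphic parametrization of the unstable manifold of the saddle, with $G\psi(\zeta)=\psi(\kappa\zeta)$. Write
\[
\psi^*\Theta+d(\psi^*\beta)=h(\zeta)\,i\,d\zeta\wedge d\bar\zeta .
\]
The $\C^2$-valued function $h$ is locally essentially bounded. By \eqref{eq conn}, $|\kappa|^2h(\kappa\zeta)=Ah(\zeta)$ almost everywhere. Hence
\[
h(\zeta)=|\kappa|^{-2n}A^nh(\kappa^{-n}\zeta).
\]
Since $|\kappa|^2>\lambda$, letting $n\to\infty$ gives $h=0$.

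The lattice $\Lambda$ contains an ample class. So a linear combination of the components of $\Theta$ is cohomologous to a K\"ahler form $\omega$. It follows that $\psi^*\omega=d(\psi^*\gamma)$ for a Lipschitz $1$-form $\gamma$ on $S$.

We conclude with Ahlfors' length--area argument. Let $a(R)$ be the area of $\psi$ on the disc of radius $R$, and $l(R)$ the length of $\psi$ on its boundary. Stokes' theorem gives $a(R)\leq Cl(R)$. The Cauchy--Schwarz inequality gives $l(R)^2\leq2\pi R\,a'(R)$. So $(1/a)'\leq-c/R$ for some $c>0$. This is impossible, because $1/a$ is positive on $[1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rough}]
Take $f\times\mathrm{Id}$ on $X_4\times\PP^{n-4}$, or on $X_6\times\PP^{n-6}$ if $n\geq 6$. Its center is the sum of $E^c$ and the tangent bundle of the projective space. By Proposition \ref{prop lip} it is not Lipschitz.
\end{proof}

\begin{remark}
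The unstable component of the curvature $\Theta+d\beta$ is $\lim\lambda^{-n}(G^n)^*\Theta^u$, a multiple of a Green current of $G$ \cite{Ca01}. So the roughness of $E^c$ is that of the Green currents. The bundle $E^c$ is not tangent to a foliation: a leaf would cover the simply connected base and give a section of $p$, whereas $[\Theta]\neq0$.
\end{remark}

\section{Several examples}\label{sec ex}

\subsection{Proof of Theorem \ref{thm flow}}
We start from an algebraic Anosov flow on a torus bundle, of the type introduced by Tomter \cite{To}, and twist its monodromy by a bending cocycle.

Let $\mathcal O\subset M_2(\R)$ be an order in the rational quaternion algebra ramified exactly at $5$ and $13$. These primes split in $\mathbb Q(i)$, so the algebra remains a division algebra over $\mathbb Q(i)$. Hence the elements of determinant one in the lattice $\mathcal O[i]\subset M_2(\C)$ form a cocompact lattice of $\SL_2(\C)$. It contains a cocompact Fuchsian group. By \cite{Lo}, it has a torsion-free subgroup $\Gamma$ of finite index such that $\Gamma\backslash\mathbb H^3$ contains an embedded two-sided closed totally geodesic surface. Johnson and Millson \cite{JM} proved that such a surface gives a non-zero class in $H^1(\Gamma,\R^{3,1})$. The complexification of $\R^{3,1}$ is
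\[
\mathcal P=\Hom(\overline{\C^2},\C^2),
\]
where $\overline{\C^2}$ denotes $\C^2$ with $\gamma$ acting by $\bar\gamma$.

Let $V_1=\C^2\otimes\C^2$ and $V_2=\overline{\C^2}\otimes\C^2$ be two copies of $M_2(\C)$, on which $\gamma$ acts by left multiplication by $\gamma$ and by $\bar\gamma$. Both actions preserve $\mathcal O[i]$. The module $\Hom(V_2,V_1)\cong\mathcal P^4$ has non-zero first cohomology. It contains the invariant lattice of maps that send $\mathcal O[i]$ into itself. Choose a cocycle $c$ with values in this lattice and non-zero class in $H^1(\Gamma,\mathcal P^4)$. Then
\[
\gamma\cdot(v_1,v_2)=(\gamma v_1+c(\gamma)\bar\gamma v_2,\ \bar\gamma v_2)
\]
is a complex linear action on $V=V_1\oplus V_2$. It descends to the complex torus $\mathbb T=V/\mathcal O[i]^2$. On the compact complex $11$-fold
\[
X=\Gamma\backslash(\SL_2(\C)\times\mathbb T),
\]
consider the holomorphic $\C^*$-action $\varphi_\tau(g,v)=(g\,\mathrm{diag}(\tau,\tau^{-1}),v)$.

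Let $|\tau|>1$. The product structure gives a smooth invariant splitting of $TX$ into horizontal and vertical parts. On the horizontal part, $\varphi_\tau$ has rates $|\tau|^{-2},1,|\tau|^2$. The vertical part is an extension of the bundle with fiber $V_2$ by the bundle with fiber $V_1$. In the norms $|\bar g^{-1}v_2|$ and $|g^{-1}v_1|$, each of these two bundles is hyperbolic with rates $|\tau|^{\pm1}$. An extension of hyperbolic cocycles over a compact base is hyperbolic. So the vertical part has a continuous invariant splitting $V^s\oplus V^u$, with the same exponential rates. Thus $\varphi$ is a holomorphic Anosov flow.

\begin{lemma}\label{lem nowhere}
The bundles $V^s$ and $V^u$ are nowhere differentiable.
\end{lemma}

\begin{proof}
We treat $V^s$; the other case is symmetric. If $b$ is upper triangular, the forward orbits of $g$ and $gb$ stay at bounded distance. So $V^s\subset V$ depends only on the line $\xi=g(\C\times0)\in\PP^1$. It meets $V_1$ in $\xi\otimes\C^2$ and projects onto $\bar\xi\otimes\C^2\subset V_2$. It is therefore described by a linear map
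\[
\sigma(\xi)\colon\bar\xi\otimes\C^2\longrightarrow(\C^2/\xi)\otimes\C^2.
\]
The four entries of $\sigma$ are continuous sections of the line bundle $\Hom(\bar\xi,\C^2/\xi)$ over $\PP^1$. In an affine coordinate $z$, such sections are functions, with the action
\[
(g^{-1}s)(z)=s(gz)/|g'(z)|.
\]
The module $\mathcal P$ embeds among them as the span of $1,z,\bar z,|z|^2$.

The $\Gamma$-equivariance of $V^s$ reads $\sigma-\gamma\sigma=c(\gamma)$. Since $c$ is not a coboundary, some entry $s$ of $\sigma$ satisfies
\[
s\notin\mathcal P,\qquad \gamma s-s\in\mathcal P\quad\text{for all }\gamma\in\Gamma.
\]
We now use the zooming argument familiar from Mostow rigidity. Suppose that $s$ is differentiable at some point, which we take as $z=0$. Subtracting an element of $\mathcal P$, we may assume that $s(z)=o(|z|)$. Let $d_j\in\SL_2(\C)$ act by $z\mapsto z/j$. Then $d_j^{-1}s=j\,s(z/j)$ tends to zero locally uniformly on $\C$.

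By cocompactness, $d_j=\gamma_jk_j$ with $\gamma_j\in\Gamma$ and, along a subsequence, $k_j\to k$. We have $d_j^{-1}s-k_j^{-1}s\in\mathcal P$. So $k^{-1}s$ is a locally uniform limit on $\C$ of elements of the finite-dimensional space $\mathcal P$. Hence $k^{-1}s\in\mathcal P$, and so $s\in\mathcal P$, a contradiction.
\end{proof}

The stable and unstable distributions of $\varphi$ are the sums of $V^s$ and $V^u$ with smooth horizontal line fields. This proves the first statement of Theorem \ref{thm flow}.

For the second, replace $\mathbb T$ by $\mathbb T\times\mathbb T$, with Lie algebra $V\otimes\C^2$. The matrix $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ acts on this torus and commutes with $\Gamma$ and with the flow. Let $e^\pm$ be its eigenvectors, with eigenvalues $\tau^{\pm1}$, where $\tau=\phi^2$. The map $f=B\circ\varphi_\tau$ has uniform exponential rates $\tau^{-2},1,\tau^2$. So it is partially hyperbolic, with
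\[
E^c=(\text{flow direction})\oplus(V^s\otimes e^+)\oplus(V^u\otimes e^-).
\]
This bundle is nowhere differentiable by Lemma \ref{lem nowhere}. Let $U\subset\SL_2(\C)$ be the upper triangular group. Since $V^s$ is constant on each coset $gU$, the sets
\[
gU\times\bigl(v+V^s\otimes e^++V\otimes e^-\bigr)
\]
project to the leaves of an invariant foliation tangent to $E^{cs}$. The lower triangular group gives $W^{cu}$ in the same way. So $f$ is dynamically coherent.\qed

\subsection{Proof of Theorem \ref{thm four}}
As in \cite{XZ}, we use Blanchard--Calabi complex structures \cite{Cat}. The additional observation is that these structures are preserved by multiplication by a non-real number. This allows us to use a cubic unit, and so to lower the dimension.

Let $\alpha>1$ be the real root of $X^3-X-1$, and $\beta$ a non-real root. Then $|\beta|<1$. The ring $\Z[\alpha]$ is a lattice in $\R\times\C$. So $\Z[\alpha]^2$ is a lattice $\Lambda$ in $\R^2\times\C^2$, which we identify with $\C^3$. Multiplication by the unit $\alpha$ preserves $\Lambda$ and acts by the hyperbolic map
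\[
A(w,a,b)=(\alpha w,\beta a,\beta b).
\]
Over $\PP^1$, with coordinates $[\zeta_0:\zeta_1]$, consider the bundle $\mathcal W=\mathcal O_{\PP^1}\oplus\mathcal O_{\PP^1}(1)^{\oplus2}$ and its holomorphic sections
\[
s_{w,a,b}=(w,\ a\zeta_0+b\zeta_1,\ \bar b\zeta_0-\bar a\zeta_1).
\]
They depend $\R$-linearly on $(w,a,b)$. They trivialize $\mathcal W$ as a real bundle, because
\[
|a\zeta_0+b\zeta_1|^2+|\bar b\zeta_0-\bar a\zeta_1|^2=(|a|^2+|b|^2)(|\zeta_0|^2+|\zeta_1|^2).
\]
The quotient of $\mathcal W$ by the translations $s_v$, $v\in\Lambda$, is therefore a compact complex $4$-fold, diffeomorphic to $\PP^1\times\C^3/\Lambda$.

The holomorphic bundle automorphism $\mathrm{diag}(\alpha,\beta,\bar\beta)$ sends $s_v$ to $s_{Av}$. It induces a holomorphic diffeomorphism $f$ of the quotient, smoothly conjugate to $\mathrm{Id}\times A$. So $f$ is fibered and partially hyperbolic, and its center leaves are the graphs of the sections $s_v$.

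In the chart $[1:\zeta]$, with fiber coordinates $(w,x,y)$, these leaves are given by $w=\mathrm{const}$, $x=a+b\zeta$ and $y=\bar b-\bar a\zeta$. Along them,
\[
\frac{dx}{d\zeta}=b=\frac{\bar\zeta x+\bar y}{1+|\zeta|^2}.
\]
This function is holomorphic on no non-empty open set, so the same is true of $E^c$.\qed

\appendix
\section{Proofs of Lemmas \ref{lem add} and \ref{lem mult}}

\begin{proof}[Proof of Lemma \ref{lem add}]
Write $s_1,c_1,d_1$ and $s_2,c_2,d_2$ for the values of $\sn,\cn,\dn$ at $a$ and at $b$. Put $\Delta=1-ms_1^2s_2^2$. Jacobi's addition formulas give
\begin{align*}
\Delta\cn(a+b)\cn(a-b)&=1-s_1^2-s_2^2+ms_1^2s_2^2,\\
\Delta\dn(a+b)\dn(a-b)&=1-ms_1^2-ms_2^2+ms_1^2s_2^2,\\
\Delta\bigl(\cn(a+b)\dn(a-b)+\cn(a-b)\dn(a+b)\bigr)&=2c_1c_2d_1d_2.
\end{align*}
We have $y=c_1/d_1$, $z=c_2/d_2$, $c_i^2=1-s_i^2$ and $d_i^2=1-ms_i^2$. So the three right-hand sides equal $d_1^2d_2^2/(1-m)$ times $N$, $D$ and $2(1-m)yz$, respectively. Hence $\cd(a+b)$ and $\cd(a-b)$ have product $N/D$ and sum $2(1-m)yz/D$.
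\end{proof}

\begin{proof}[Proof of Lemma \ref{lem mult}]
Let $p=\partial\log R/\partial\log\alpha$ and $q=\partial\log R/\partial\log\beta$, evaluated at $(\alpha,\beta)$. The function $R$ is symmetric. So by \eqref{eq germ}, in logarithmic coordinates,
\[
Dg^2(\alpha,\beta,\alpha)=
\begin{pmatrix}0&1&0\\0&0&1\\-1&p&q\end{pmatrix}
\begin{pmatrix}0&1&0\\0&0&1\\-1&q&p\end{pmatrix}.
\]
This matrix has determinant $1$ and trace $pq+p+q$. It has the eigenvalue $1$, because $g^2$ fixes the curve pointwise. The other eigenvalues $\mu^{\pm1}$ satisfy
\[
\mu+\mu^{-1}=pq+p+q-1.
\]
At $s=0$ we have $p=q=2$, so $\mu(0)=\phi^4$.

These local formulas depend holomorphically on $(s,m)$ near $(0,0)$. For $m=0$, the map $g$ is the Fibonacci trace map, whose curve of period two is studied in \cite{DG}. In this case $R=\alpha^2+\beta^2-1$, so on the curve
\[
\alpha\beta=1-s^2,\qquad p=2\alpha/\beta,\qquad q=2\beta/\alpha,\qquad \mu+\mu^{-1}=5+\frac2{1-s^2}.
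\]
Thus $\mu$ is not constant for $m=0$, and hence it is not constant for small $m$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AVW} A. Avila, M. Viana and A. Wilkinson, \emph{Absolute continuity, Lyapunov exponents, and rigidity II: systems with compact center leaves}, Ergodic Theory Dynam. Systems 42 (2022).
\bibitem{Ba} D. Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. 482, Springer, 1975.
\bibitem{BB} D. Bohnet and C. Bonatti, \emph{Partially hyperbolic diffeomorphisms with a uniformly compact center foliation: the quotient dynamics}, Ergodic Theory Dynam. Systems 36 (2016).
\bibitem{BP} M. Brin and Ya. Pesin, \emph{Partially hyperbolic dynamical systems}, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974).
\bibitem{BX} C. Butler and D. Xu, \emph{Uniformly quasiconformal partially hyperbolic systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
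\bibitem{Ca01} S. Cantat, \emph{Dynamique des automorphismes des surfaces K3}, Acta Math. 187 (2001).
\bibitem{Ca04} S. Cantat, \emph{Diff\'eomorphismes holomorphes Anosov}, Comment. Math. Helv. 79 (2004).
\bibitem{Cat} F. Catanese, \emph{Deformation types of real and complex manifolds}, in Contemporary trends in algebraic geometry and algebraic topology, World Scientific, 2002.
\bibitem{DG} D. Damanik and A. Gorodetski, \emph{Hyperbolicity of the trace map for the weakly coupled Fibonacci Hamiltonian}, Nonlinearity 22 (2009).
\bibitem{Gh} \'E. Ghys, \emph{Holomorphic Anosov systems}, Invent. Math. 119 (1995).
\bibitem{GOR} A. Gogolev, P. Ontaneda and F. Rodriguez Hertz, \emph{New partially hyperbolic dynamical systems I}, Acta Math. 215 (2015).
\bibitem{JM} D. Johnson and J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987.
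\bibitem{Lo} D. Long, \emph{Immersions and embeddings of totally geodesic surfaces}, Bull. London Math. Soc. 19 (1987).
\bibitem{Mi} J. Milnor, \emph{Fubini foiled: Katok's paradoxical example in measure theory}, Math. Intelligencer 19 (1997).
\bibitem{PS} C. Pugh and M. Shub, \emph{Ergodicity of Anosov actions}, Invent. Math. 15 (1972).
\bibitem{RW} D. Ruelle and A. Wilkinson, \emph{Absolutely singular dynamical foliations}, Comm. Math. Phys. 219 (2001).
\bibitem{SW} M. Shub and A. Wilkinson, \emph{Pathological foliations and removable zero exponents}, Invent. Math. 139 (2000).
\bibitem{St} E. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.
\bibitem{To} P. Tomter, \emph{Anosov flows on infra-homogeneous spaces}, in Global analysis, Proc. Sympos. Pure Math. 14, 1970.
\bibitem{VY13} M. Viana and J. Yang, \emph{Physical measures and absolute continuity for one-dimensional center direction}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013).
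\bibitem{VY17} M. Viana and J. Yang, \emph{Measure-theoretical properties of center foliations}, arXiv:1603.03609.
\bibitem{We} J. Wehler, \emph{K3-surfaces with Picard number 2}, Arch. Math. 50 (1988).
\bibitem{XZ} D. Xu and J. Zhang, \emph{On holomorphic partially hyperbolic systems}, arXiv:2401.04310.
\bibitem{Z1} J. Zhang, \emph{Invariant complex structures for affine automorphisms: a cocycle viewpoint}, arXiv:2606.17794.
\bibitem{Z2} J. Zhang, \emph{Codimension-one holomorphic Anosov diffeomorphisms}, arXiv:2609.37695.
\end{thebibliography}

\end{document}
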